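\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\h}{\mathbf{h}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Gen}{Gen}

\begin{document}
\title{Counting the characters of a $p$-adic analytic pro-$p$ group along a chief series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Following \cite{J1}, call a pro-$p$ group $G$ {\bf perfect} if every term
$G^{(k)}$ of its derived series is open. Such a group has finitely many
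irreducible characters of each degree, so one can form the series
$$\zeta^{ch}_G(s)=\sum_{\chi\in\Irr(G)}\chi(1)^{-s}.$$
This note gives a short proof of the following result.

\begin{theorem}\label{main}
For every prime $p$ and every perfect $p$-adic analytic pro-$p$ group $G$,
the series $\zeta^{ch}_G(s)$ is a rational function of $p^s$.
\end{theorem}

The theorem is due to Jaikin-Zapirain \cite{J1,J2} when $p>2$ or $G$ is
uniform. He applies the Kirillov orbit method to a uniform normal subgroup,
passes to $G$ by means of character triples, and concludes with the theorem
of Denef and van den Dries \cite{DvD} on definable integrals. Stasinski and
Zordan \cite{SZ} gave a second proof, valid for all $p$. Like Hrushovski,
Martin and Rideau \cite{HMR}, they describe a character by a pair
$(H,\lambda)$ that induces it, where $\lambda$ is a linear character of a
subgroup $H$. Many pairs induce the same character, so they need Cluckers'
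theorem on counting the classes of a definable equivalence relation
\cite[Appendix A]{HMR}. They also use Clifford theory, projective
representations and Schur multipliers. Both \cite{J2} and \cite{SZ} treat
compact $p$-adic analytic groups that are not pro-$p$ as well; we do not
consider those here.

Our proof rests on one observation. Once a chief series of $G$ is fixed, a
first-order condition selects exactly $\chi(1)$ of the pairs that induce
$\chi$. So there is no equivalence relation to divide out, and
$\zeta^{ch}_G(s)$ becomes a sum over subgroups (formula (\ref{formula})
below). The argument is the same for all $p$ and all $G$. From character
theory it uses only Frobenius reciprocity and Mackey's formula. Its other
inputs are Lazard's coordinates and the theorem of Denef and van den Dries,
both of which are already needed for the uniform case in \cite{J1}.

With no extra work we obtain a stronger statement. It was proved in
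\cite[Theorem 1.2]{J1} for uniform groups when $p\ge5$, and for uniform
groups with $[G,G]\le G^9$ when $p=3$.

\begin{theorem}\label{main2}
For every perfect $p$-adic analytic pro-$p$ group $G$ and every $g\in G$,
the series
$$\sum_{\chi\in\Irr(G)}\chi(g)\chi(1)^{-s}$$
is a rational function of $p^s$.
\end{theorem}

Section \ref{pairs} selects the pairs, and Section \ref{integr} recalls the
result on $p$-adic integrals. Section \ref{open} applies it to sums over open
subgroups. The two theorems are deduced in Section \ref{final}.

Characters are complex and smooth, so any finite set of them comes from a
finite quotient. We write $\lambda^G$ for an induced character,
$\langle\ ,\ \rangle$ for the scalar product and $\St$ for a stabilizer. We
put $[h,x]=h^{-1}x^{-1}hx$ and $\N=\{0,1,2,\ldots\}$. For an open subgroup
$H$ of $G$, the integer $\iota(H)$ is defined by $|G:H|=p^{\iota(H)}$.
Dirichlet series are treated as formal power series in $t=p^{-s}$.

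\section{Correspondence between characters and adapted pairs}\label{pairs}

The idea of this section is known for finite groups. Baum \cite{Ba} showed
that a supersolvable group has monomial representations adapted to a chief
series; see also \cite{BC}, and see \cite{Pr} for the language of
Gelfand--Tsetlin bases. Our pairs describe the lines of such a basis. They
are the group analogue of Vergne's polarizations \cite{Ve}, and condition
(\ref{cond}) below is a strengthening of Shoda's irreducibility criterion
\cite{Sh}. We prove what we need from scratch.

Let $G$ be a pro-$p$ group with a series of open normal subgroups
\begin{equation}\label{series}
G=G_0>G_1>G_2>\cdots,\qquad |G_i:G_{i+1}|=p,\qquad \bigcap_i G_i=1.
\end{equation}
Every open subgroup contains some $G_i$, and $G_i/G_{i+1}$ is central in
$G/G_{i+1}$. The {\bf depth} of $x\in G_i\setminus G_{i+1}$ is $\omega(x)=i$,
and $\omega(1)=\infty$.

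By a {\bf pair} we mean $P=(H,\lambda)$, where $H$ is an open subgroup of $G$
and $\lambda$ is a linear character of $H$. Put $H_i=H\cap G_i$ and
$P_i=(H_i,\lambda|_{H_i})$. The group $G$ acts on pairs by conjugation, and
this action commutes with $P\mapsto P_i$. An element $x$ fixes $P$ if and
only if $[h,x]\in\Ker\lambda$ for all $h\in H$.

\begin{defn}
The pair $P=(H,\lambda)$ is {\bf adapted} if $\St_{G_i}(P_{i+1})=H_i$ for all
$i\ge0$.
\end{defn}

The group $H_i$ always fixes $P_{i+1}$, and an element that fixes $P_{i+1}$
fixes every $P_j$ with $j>i$. So $P$ is adapted if and only if no
$x\in G\setminus H$ fixes $P_{\omega(x)+1}$. With $K=\Ker\lambda$, this reads
\begin{equation}\label{cond}
\forall x\in G\setminus H\quad\exists h\in H:\qquad
\omega(h)>\omega(x)\ \text{ and }\ [h,x]\notin K.
\end{equation}

\begin{theorem}\label{corr}
The map $(H,\lambda)\mapsto\lambda^G$ induces a bijection from the set of
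conjugacy classes of adapted pairs onto $\Irr(G)$. The stabilizer in $G$ of
an adapted pair $(H,\lambda)$ is $H$.
\end{theorem}

\begin{proof}
Conjugates of adapted pairs are adapted. An element that fixes an adapted
pair $P=(H,\lambda)$ fixes $P_1$, and so lies in $H_0=H$. This proves the
second assertion.

\smallskip
{\it Step 1. If $P=(H,\lambda)$ and $P'=(H',\lambda')$ are adapted and
$\lambda=\lambda'$ on $H\cap H'$, then $P=P'$.}

For large $i$ we have $P_i=(G_i,1)=P'_i$. If $P_{i+1}=P'_{i+1}$, then
$H_i=H'_i$ by the definition. This group lies in $H\cap H'$, so $P_i=P'_i$.
Descending induction gives $P=P'$.

\smallskip
{\it Step 2. The map is well defined and injective.}

Let $P$ and $P'$ be adapted. By Mackey's formula and Frobenius reciprocity
\cite[\S\S7.2--7.3]{Se}, $\langle\lambda^G,(\lambda')^G\rangle$ is the number
of double cosets $HxH'$ such that $\lambda^x=\lambda'$ on $H^x\cap H'$. By
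Step 1 this condition means $P^x=P'$. The set of such $x$ is empty or is a
single coset of $H$. So the scalar product is $1$ if $P$ and $P'$ are
conjugate, and $0$ otherwise. Taking $P'=P$ shows that $\lambda^G$ is
irreducible.

\smallskip
{\it Step 3. The map is surjective.}

Let the module $V$ afford $\chi\in\Irr(G)$. By descending induction on $i$ we
construct pairs $Q_i=(A_i,\alpha_i)$ such that
\begin{enumerate}
\item $A_i=\St_{G_i}(Q_{i+1})$;
\item $A_i\cap G_{i+1}=A_{i+1}$, and $\alpha_i$ extends $\alpha_{i+1}$;
\item the space $V_i=\{u\in V\mid au=\alpha_i(a)u\text{ for all }a\in A_i\}$
is non-zero.
\end{enumerate}
Whenever $G_i$ acts trivially on $V$, take $Q_i=(G_i,1)$. Given $Q_{i+1}$,
define $A_i$ by the first condition. An element of $G_{i+1}$ that fixes
$Q_{i+1}$ also fixes $Q_{i+2}$, so $A_i\cap G_{i+1}=A_{i+1}$. Hence $A_i$ is
generated by $A_{i+1}$ and one element $a$. This element preserves $V_{i+1}$,
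and an eigenvector of $a$ in $V_{i+1}$ spans an $A_i$-invariant line. Let
$\alpha_i$ be the character of that line.

The pair $Q_0$ is adapted. Since $V_0\ne0$, the character $\chi$ is a
constituent of $\alpha_0^G$, and $\chi=\alpha_0^G$ by Step 2.
\end{proof}

Condition (\ref{cond}) involves $\lambda$ only through its kernel, so we can
dispense with characters altogether. Let $\cS$ be the set of all $(H,K)$ such
that $H$ and $K$ are open subgroups, $K$ is normal in $H$, the group $H/K$ is
cyclic and non-trivial, and (\ref{cond}) holds. For $g\in G$ put
$$\cS_g=\{(H,K)\in\cS\mid g\in K\},\qquad
\cS'_g=\{(H,K)\in\cS\mid g\in H,\ g^p\in K\}.$$

Suppose that $G$ is perfect. If $(H,K)\in\cS$ and $\iota(H)=n$, then $K$ is
joined to $G$ by a subnormal chain with $n+1$ cyclic factors. So $K$ contains
the open subgroup $G^{(n+1)}$, and there are only finitely many such $(H,K)$.
Thus for any $\cT\subseteq\cS$ we may define
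$$Z_\cT(t)=\sum_{(H,K)\in\cT}|H:K|\,t^{\iota(H)}\in\Z[[t]].$$

\begin{corollary}\label{sum}
If $G$ is perfect and $g\in G$, then
$$\sum_{\chi\in\Irr(G)}\chi(g)\chi(1)^{-s}
=1+Z_{\cS_g}(p^{-s})-p^{-1}Z_{\cS'_g}(p^{-s}).$$
\end{corollary}

\begin{proof}
The conjugates of an adapted pair $(H,\lambda)$ correspond bijectively to the
cosets of $H$. So the formula for an induced character says that
$\lambda^G(g)$ is the sum of $\lambda'(g)$ over those conjugates
$(H',\lambda')$ for which $g\in H'$. By Theorem \ref{corr}, the left-hand
side is therefore
$$\sum_{(H,\lambda)\text{ adapted},\ g\in H}\lambda(g)\,|G:H|^{-s}.$$
If $\lambda$ is trivial, then $H=G$, because $\lambda^G$ is irreducible. This
gives the term $1$.

Group the other terms according to $(H,K)=(H,\Ker\lambda)\in\cS$. Then
$\lambda$ runs over the faithful linear characters of $H/K$. The sum of all
linear characters of $H/K$ equals $|H:K|$ on $K$ and vanishes on the rest of
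$H$. The non-faithful ones are the characters of $H/K^+$, where
$K^+=\{h\in H\mid h^p\in K\}$. Their sum equals $p^{-1}|H:K|$ on $K^+$ and
vanishes on the rest of $H$. Subtracting gives the result.
\end{proof}

Taking $g=1$ and replacing $s$ by $s+1$, we obtain
\begin{equation}\label{formula}
\zeta^{ch}_G(s)=1+(1-p^{-1})\sum_{(H,K)\in\cS}|H:K|\,|G:H|^{-s-1}.
\end{equation}

\section{$p$-adic integration}\label{integr}

Let $v$ be the valuation on $\Z_p$, let $|y|=p^{-v(y)}$, and let $\mu$ be the
Haar measure of total mass $1$ on $\Z_p^M$. A {\bf restricted} power series
is a series over $\Z_p$, in finitely many variables, whose coefficients tend
to $0$. A subset of $\Z_p^M$ is {\bf definable} if it is described by a
formula built from equations $F=0$, with $F$ restricted, by logical
connectives and quantifiers over $\Z_p$. A function is definable if its graph
is.

\begin{theorem}[Denef and van den Dries \cite{DvD}; see also {\cite[\S1]{duS}}]
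\label{dvd}
Let $U\subseteq\Z_p^M$ and $f\colon\Z_p^M\to\Z_p$ be definable. Then $U$ is
measurable, and for $s>0$ the integral $\int_U|f|^s\,d\mu$ is given by a
rational function of $p^{-s}$ with coefficients in $\Q$.
\end{theorem}

We also allow variables ranging over $\N$ in our formulas, together with $+$,
$\le$ and $v$. This is only an abbreviation: $n\in\N$ is represented by any
$y$ with $v(y)=n$, so that addition becomes multiplication and $\le$ becomes
divisibility.

\begin{corollary}\label{rat}
\begin{enumerate}
\item If $X\subseteq\Z_p^M\times\N$ is definable, with fibres
$X_n\subseteq\Z_p^M$, then $\sum_n\mu(X_n)t^n\in\Q(t)$.
\item If $l\colon\N\to\N$ is definable, then there is $B\in\N$ such that
$l(n)\le B(n+1)$ for all $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. The integral of $|y|^s$ over $\{(x,y)\mid y\ne0,\ x\in X_{v(y)}\}$ equals
$$(1-p^{-1})\sum_n\mu(X_n)p^{-n(s+1)}.$$

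2. Applying the first part to $X_n=p^{l(n)}\Z_p$, we can write
$\sum_np^{-l(n)}t^n=R(t)/S(t)$ with $R,S\in\Z[t]$ and $S(0)\ne0$. The
coefficient of $t^n$ in $R/S$ lies in $S(0)^{-n-1}\Z$, so we may take
$B=v(S(0))$.
\end{proof}

\section{Open subgroups}\label{open}

In this section $G$ is an infinite $p$-adic analytic pro-$p$ group. The
method is that of du Sautoy \cite{duS}. The two lemmas below are versions of
his interpretation of the group in $\Z_p$ and of his good bases, arranged so
that they apply to $G$ itself.

We use the following facts from Lazard's theory
\cite[Corollary 8.34, \S4.3 and \S9.4]{DDMS}. The group $G$ has an open
normal uniform subgroup $N$. The space $N$ carries the structure of a free
$\Z_p$-module, of finite rank $d\ge1$, such that:
\begin{enumerate}
\item[(a)] $x^a=ax$ for $x\in N$ and $a\in\Z_p$, and $G$ acts linearly on $N$
by conjugation;
\item[(b)] each $p^kN$ is an open normal subgroup whose additive and
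multiplicative cosets in $N$ coincide, and the two operations agree on
$p^kN/p^{k+1}N$;
\item[(c)] in coordinates $x=(x_1,\ldots,x_d)$ with respect to a basis, the
product of $N$ is given by restricted power series (the Campbell--Hausdorff
formula).
\end{enumerate}

Put $c=\iota(N)$ and $m=c+d$. Choose normal subgroups of $G$
$$G=G_0>\cdots>G_c=N>\cdots>G_m=pN$$
with successive indices $p$, and continue the series by $G_{i+d}=pG_i$ for
$i\ge c$. By (a) and (b) this is a series of the form (\ref{series}), and
\begin{equation}\label{shift}
\omega(x^p)=\omega(x)+d\qquad\text{for }x\in N.
\end{equation}

Fix a transversal $\{g_e\mid 0\le e<p^c\}$ for $N$ in $G$, and identify $G$
with $\Z_p^d$ by
$$g_ex\longmapsto(e+p^cx_1,\,x_2,\ldots,x_d)\qquad(x\in N).$$
By (b), all cosets of $p^kN$ in $G$ have the same measure. So $\mu$ is the
Haar measure of $G$.

\begin{lemma}\label{operations}
The product $G\times G\to G$, the power map $G\times\Z_p\to G$ and the depth
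$\omega\colon G\setminus\{1\}\to\N$ are definable.
\end{lemma}

\begin{proof}
We have $(g_ex)(g_fy)=(g_eg_f)(g_f^{-1}xg_f)y$, and there are finitely many
choices of $e$ and $f$. So the product is definable by (a) and (c). If
$a=e+p^cb$ with $0\le e<p^c$ and $b\in\Z_p$, then $x^a=x^e(x^{p^c})^b$ and
$x^{p^c}\in N$. So the power map is definable by (a). Finally,
$G_0,\ldots,G_{m-1}$ are finite unions of cosets of $pN$, and
$G_{j+kd}=\{x^a\mid x\in G_j,\ v(a)=k\}$ for $c\le j<m$ and $k\in\N$. So the
relation $x\in G_i$ is definable in $(x,i)$.
\end{proof}

For $\h=(h_0,\ldots,h_{m-1})\in G^m$ put
$$\Pi(\h)=\{h_0^{a_0}\cdots h_{m-1}^{a_{m-1}}\mid a_0,\ldots,a_{m-1}\in\Z_p\}.$$

\begin{lemma}\label{bases}
Let $H$ be an open subgroup of $G$, and let $\Omega$ be the set of depths of
its non-trivial elements. For $c\le j<m$, let $k_j$ be the least $k\in\N$
with $j+kd\in\Omega$. Then
\begin{enumerate}
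\item $\iota(H)=|\{0,\ldots,c-1\}\setminus\Omega|+k_c+\cdots+k_{m-1}$;
\item $H=\Pi(\h)$ for some $\h\in G^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The index $|HG_i:HG_{i+1}|$ is $1$ if $i\in\Omega$ and $p$ otherwise.
Hence $\iota(H)=|\N\setminus\Omega|$. By (\ref{shift}), for $c\le j<m$ we
have $j+kd\in\Omega$ exactly when $k\ge k_j$.

2. For $j<c$, choose $h_j\in H$ of depth $j$ if $j\in\Omega$, and put $h_j=1$
otherwise. For $c\le j<m$, choose $h_j\in H$ of depth $j+k_jd$. By
(\ref{shift}), every element of $\Omega$ is the depth of a power of some
$h_j$.

Let $h\in H$ and $u=h_0^{a_0}\cdots h_{m-1}^{a_{m-1}}$, and suppose that
$u^{-1}h$ has finite depth $i$. Then $i\in\Omega$, so
$u^{-1}h\equiv h_j^b\pmod{G_{i+1}}$ for some $j$ and some integer $b$. This
element is central modulo $G_{i+1}$. Replacing $a_j$ by $a_j+b$ therefore
gives an element of $\Pi(\h)$ congruent to $h$ modulo $G_{i+1}$. It follows
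that the compact set $\Pi(\h)$ is dense in $H$, and so equals $H$.
\end{proof}

By Lemma \ref{operations}, the relation $x\in\Pi(\h)$ is definable. So is the
condition that $\Pi(\h)$ be an open subgroup, that is, a subgroup containing
some $G_i$. By Lemma \ref{bases}, every open subgroup arises in this way, and
its value of $\iota$ is a definable function of $\h$. Consequently,
\emph{our formulas may contain free or quantified variables $H$ ranging over
the open subgroups of $G$, together with the expressions $x\in H$ and
$\iota(H)$}.

\begin{theorem}\label{count}
Let $\cT$ be a set of couples $(H,K)$ of open subgroups with $K\le H$,
described by such a formula. Suppose that for each $n$ only finitely many
members of $\cT$ have $\iota(H)=n$. Then
$Z_\cT(t)=\sum_{(H,K)\in\cT}|H:K|\,t^{\iota(H)}$ is a rational function of
$t$.
\end{theorem}

\begin{proof}
For an open subgroup $H$, let $\Gen(H)\subseteq G^m$ be the set of $m$-tuples
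that generate $H$ topologically. Closed subgroups are intersections of open
ones, so a tuple generates $H$ if and only if $H$ is the smallest open
subgroup containing its entries. This is a definable condition. The minimal
number $r(H)$ of generators is at most $m$ by Lemma \ref{bases}, so it too is
definable. After splitting $\cT$ into finitely many parts, we may assume that
$r(H)$ and $r(K)$ are constant on $\cT$.

A tuple in $H^m$ generates $H$ if and only if its image spans the Frattini
quotient of $H$, which is $\F_p^{r(H)}$. Hence there are positive rational
numbers $\gamma$ and $\gamma'$ such that, for all $(H,K)\in\cT$,
$$\mu(\Gen(H))=\gamma\,p^{-m\iota(H)},\qquad
\mu(\Gen(K))=\gamma'\,p^{-m\iota(K)}.$$

Let $l(n)$ be the largest value of $\iota(K)$ among the members of $\cT$ with
$\iota(H)=n$, and put $l(n)=0$ if there are none. This function is definable,
so $l(n)\le B(n+1)$ for some $B\in\N$ by Corollary \ref{rat}(2). Thus the
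sets
$$X_n=\bigcup_{(H,K)\in\cT,\ \iota(H)=n}
\Gen(H)\times\Gen(K)\times p^{(m+1)(B(n+1)-\iota(K))}\Z_p$$
are the fibres of a definable subset of $\Z_p^{2md+1}\times\N$. The union is
disjoint, and the term belonging to $(H,K)$ has measure
$$\gamma\gamma'\,p^{-mn-(m+1)B(n+1)+\iota(K)}=C\,p^{-En}\,|H:K|,$$
where $C=\gamma\gamma'p^{-(m+1)B}$ and $E=(m+1)B+m-1$. Therefore
$$C\,Z_\cT(p^{-E}t)=\sum_n\mu(X_n)t^n,$$
which is rational by Corollary \ref{rat}(1).
\end{proof}

\section{Proof of the theorems}\label{final}

Let $G$ be a perfect $p$-adic analytic pro-$p$ group and let $g\in G$. There
is nothing to prove if $G$ is finite. Otherwise, apply Section \ref{pairs} to
the series constructed in Section \ref{open}.

For open subgroups $H$ and $K$, the condition that $K$ be a proper normal
subgroup of $H$ is first-order. Given this, $H/K$ is cyclic if and only if
$$\exists h\in H\quad\forall x\in H\quad\exists a\in\Z_p:\qquad x^{-1}h^a\in K.$$
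Condition (\ref{cond}) mentions only membership in $H$ and $K$, the group
operations and $\omega$. So $\cS$, $\cS_g$ and $\cS'_g$ are described by
formulas of the kind allowed in Theorem \ref{count}. The finiteness
hypothesis of that theorem was checked before Corollary \ref{sum}. Hence
$Z_{\cS_g}(t)$ and $Z_{\cS'_g}(t)$ are rational, and Theorem \ref{main2}
follows from Corollary \ref{sum}. In the same way $Z_\cS(t)$ is rational, and
Theorem \ref{main} follows from (\ref{formula}), which says that
$$\zeta^{ch}_G(s)=1+(1-p^{-1})\,Z_\cS(p^{-s-1}).\eqno\qed$$

\end{document}
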